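\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable,array}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}[remark]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbf E}
\newcommand{\V}{\mathcal V}
\newcommand{\QS}{\mathbf{QS}}
\newcommand{\QSL}{\mathbf{QSL_4}}
\newcommand{\MIL}{M_{\mathbf{IL}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\newcommand{\block}[2]{\hline\multicolumn{5}{|l|}{\rule{0pt}{2.6ex}\textbf{Block #1:}\quad $#2$}\\ \hline}

\title{A short proof of the classification of planar quadratic systems
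with invariant straight lines of total multiplicity four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlomiuk and Vulpe divided the real quadratic systems with invariant lines of
total multiplicity four into 46 classes, each with a normal form, a
configuration and invariant conditions. We give a short, self-contained proof
of their theorem. It rests on one alternative: either some linear function
satisfies an autonomous equation, or each direction carries a single candidate
for an invariant line. In the second case the total multiplicity is four exactly
when two binary cubics are proportional. In the first case the multiplicities are
read from one cubic polynomial. All calculations can be done by hand.
\end{abstract}

\section{Introduction}

This article is about real differential systems
\begin{equation}\label{S}
(S)\qquad \dot x=p=p_0+p_1+p_2,\qquad \dot y=q=q_0+q_1+q_2,
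\end{equation}
where $p_i,q_i$ are forms of degree $i$ in $x,y$. We write $\F=(p,q)$ for the
vector field and for the derivation it defines, $\F_2=(p_2,q_2)$ for its
quadratic part, and $\E=(x,y)$ for the radial field. A system is identified with
the point of $\R^{12}$ formed by its coefficients.

\begin{definition}
A complex affine line $\ell=0$ is \emph{invariant} if $\ell$ divides $\F(\ell)$.
The line at infinity is always counted as invariant. The \emph{multiplicity}
$\mult\ell$ is the largest $n$ such that $(S)$ is a limit of real quadratic
systems having $n$ distinct invariant lines which tend to $\ell$. The sum of the
multiplicities of all invariant lines is denoted by $\MIL$.
\end{definition}

\begin{notation}
$\QS$ is the open set of systems with $\F_2\ne0$ and $\gcd(p,q)=1$. Systems with
$\gcd(p,q)\neq1$ are called degenerate. $\QSL$ is the set of systems in $\QS$
with $\MIL=4$ and $yp_2-xq_2\ne0$. The last condition says that the line at
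infinity is not filled with singular points.
\end{notation}

Real affine transformations and time rescalings act on $\QSL$. Among them are the
\emph{homotheties} $(x,y,t)\mapsto(sx,sy,t/s)$, $s\neq0$, which keep $\F_2$ and
multiply the linear and constant terms by $s$ and $s^2$.

Interest in invariant lines goes back to the integration method of Darboux
\cite{Dar}. Using the invariant theory of Sibirsky's school \cite{Sib},
Schlomiuk and Vulpe treated the case $\MIL\ge5$ in \cite{SV5} and the class
$\QSL$ in \cite{SV4}. Later work on integrals, phase portraits and neighbouring
classes builds on these papers \cite{SV6,BSV2,BSV3,STV}. Two problems are solved
in \cite{SV4}:

\smallskip
I) to list normal forms for $\QSL$, together with their configurations;

II) to recognize each normal form by polynomial conditions valid in all
coordinates.

\smallskip
The proof in \cite{SV4}, the only one known to us, branches over the canonical
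forms of $\F_2$. In each branch it computes the greatest common divisor of two
polynomials of degrees five and six, and then resultants of the cofactors. The
multiplicities are confirmed by 31 separate perturbations.

We solve both problems, in Theorem \ref{main}, by separating the following
systems from all others.

\begin{definition}
$(S)$ is a \emph{Riccati system} if $\F(\xi)=f(\xi)$ for some complex linear form
$\xi\neq0$ and some polynomial $f$.
\end{definition}

For the other systems a polar line gives $\MIL\le4$, and the main case is settled
by one linear equation in a three-dimensional algebra. For Riccati systems the
inflection curve splits, and the comitants are evaluated on the general family
instead of branch by branch.

The comitants and normal forms are those of \cite{SV4}. The pencil of conics in
Section \ref{sec3}, the common roots of $C_2$ and $D$ as a necessary condition,
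and Lemma \ref{B}(a)--(c) come from \cite{SV5}. Lemma \ref{ext} is the extactic
bound of Llibre and Pereira \cite{LP}; see also \cite{Per}. Systems with two
parallel invariant lines, which are Riccati systems, are studied in \cite{BSV2}.
We prove all the facts that we take from these sources.

\section{Divisors and multiplicities of invariant lines}

Let $P,Q$ be the homogenizations of $p,q$ in degree two, in the variables
$X,Y,Z$, and let $C=YP-XQ$. The \emph{configuration} of $(S)$ consists of the
divisor $\sum(\mult\ell)\,\ell$ and of the real singular points on its support. A
finite singular point $w$ carries the intersection number $I_w(p,q)$. An infinite
one carries the pair $(I_w(C,Z),I_w(P,Q))$, whose second entry is omitted when it
is zero. Configurations are compared by incidence, reality and multiplicities.
The order of the points along a real line is not part of the data.

\begin{notation}
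$\V_n\subset\R^{12}$ is the closure of the set of systems with at least $n$
distinct invariant lines. It is closed and stable under the group.
\end{notation}

\begin{lemma}\label{low}
If $S\in\QS\cap\V_n$, then $\MIL\ge n$.
\end{lemma}
\begin{proof}
Along a subsequence the $n$ lines converge. Their limits are invariant, and at
most $\mult\ell$ of them tend to a given line $\ell$.
\end{proof}

\begin{lemma}\label{ext}
Suppose that $\mathcal E=p\,\F(q)-q\,\F(p)$ is not zero. Then
$\mult\ell\le\ord_\ell\mathcal E$ for an affine invariant line $\ell$, and the
line at infinity has multiplicity at most $6-\deg\mathcal E$.
\end{lemma}
\begin{proof}
An affine change multiplies $\mathcal E$ by a constant. If $x=0$ is invariant,
then $x$ divides $p$ and $\F(p)$, hence $\mathcal E$. So the product of any
distinct invariant lines divides the sextic form $Z^6\mathcal E(X/Z,Y/Z)$.
Divisibility of forms passes to the limit.
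\end{proof}

\section{The comitants and the polar line of a direction}\label{sec3}

To a direction $\omega=(x,y)$ we attach the conic
\[
\Phi_\omega=yP-xQ=\alpha_1X^2+\alpha_2XY+\alpha_3Y^2+\alpha_4XZ+\alpha_5YZ+\alpha_6Z^2 .
\]
By the definition of invariance, \emph{an affine line of direction $\omega$ is
invariant if and only if it is a component of $\Phi_\omega$.}

\begin{notation}
Put $C_i=yp_i-xq_i$, $D_i=\partial_xp_i+\partial_yq_i$, and
\begin{equation}\label{D}
H=4\alpha_1\alpha_3-\alpha_2^2,\qquad
D=4\det\Phi_\omega=\alpha_6H-\Phi_\omega(\alpha_5,-\alpha_4,0).
\end{equation}
With the transvectants
$(U,V)^{(j)}=\sum_i(-1)^i\binom ji\,\partial_x^{j-i}\partial_y^iU\cdot
\partial_x^i\partial_y^{j-i}V$ and with $T(U)=((U,U)^{(2)},U)^{(1)}$, put
\begin{gather*}
M=(C_2,C_2)^{(2)},\quad K=(p_2,q_2)^{(1)},\quad N=K+H,\quad
\eta=\disc C_2,\quad\mu=\disc K,\quad\theta=\disc N,\\
B_3=(C_2,D)^{(1)},\qquad B_2=(B_3,B_3)^{(2)}-6B_3(C_2,D)^{(3)},\\
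H_1=-(T(C_2),D)^{(3)},\quad H_2=(C_1,2H-N)^{(1)}-2D_1N,\quad
H_4=\big((C_2,D)^{(2)},(C_2,D_2)^{(1)}\big)^{(2)},\\
H_6=16N^2(C_2,D)^{(2)}+H_2^2M,\qquad H_7=(N,C_1)^{(2)},\\
H_8=9\big((C_2,D)^{(2)},(D,D_2)^{(1)}\big)^{(2)}+2\big[(C_2,D)^{(3)}\big]^2,
\qquad H_9=-(T(D),D)^{(3)},\\
H_{10}=\big((N,D)^{(2)},D_2\big)^{(1)},\qquad
H_{11}=8H\big[(C_2,D)^{(2)}+8(D,D_2)^{(1)}\big]+3H_2^2,\\
N_1=C_1M-2C_2(C_1,C_2)^{(2)},\quad N_2=D_1(C_1,C_2)^{(2)}-(M,C_0)^{(1)},\quad
N_3=(C_2,C_1)^{(1)},\\
N_5=\big((D_2,C_1)^{(1)}+D_1D_2\big)^2-4M(C_0,D_2)^{(1)},\\
N_6=8D+C_2\big[8(C_0,D_2)^{(1)}-3(C_1,C_1)^{(2)}+2D_1^2\big].
\end{gather*}
\end{notation}

\begin{remark}\label{cov}
Under a real or complex linear change, $C_i$ and $D$ have weight $-1$, the forms
$D_i,H,K$ have weight $0$, and a transvectant of index $j$ adds $j$ to the weight.
So the vanishing of any polynomial above is preserved by linear changes and time
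rescalings. The signs of $\eta,N,H_8,H_{10},H_{11},N_5$ are preserved by the real
ones, since their weights and their degrees in the coefficients are even.
Translations do not change $C_2,D_2,H,K$ or the determinant $D$, nor anything
built from these alone.

Recall that $\mu=0$ if and only if $p_2,q_2$ have a common factor, and that $M=0$
if and only if $C_2$ is a cube.
\end{remark}

The conic $\Phi_\omega$ takes the value $C_2(\omega)$ at the point $[x:y:0]$. The
polar of this point is
\[
\Lambda_\omega=uX+vY+C_1Z,\qquad
u=y\,\partial_xp_2-x\,\partial_xq_2,\quad v=y\,\partial_yp_2-x\,\partial_yq_2 .
\]
Here $u,v,C_1$ are quadratic forms in $\omega$, and $xu+yv=2C_2$.

\begin{lemma}\label{polar}
{\rm(a)} $N=\frac12(u,v)^{(1)}$, $\theta=4\Res(u,v)$ and $H_7=4\det(u,v,C_1)$. A
translation by $(x_0,y_0)$ adds $x_0u+y_0v$ to $C_1$, so it preserves $H_7$.

{\rm(b)} The forms $u,v$ vanish at $(0,1)$ if and only if $p_2=gx^2$ for some $g$.
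The forms $u,v,C_1$ have a common zero if and only if $(S)$ is a Riccati system.

{\rm(c)} Riccati systems have $\theta=H_7=0$. The converse holds when $N\ne0$.
\end{lemma}
\begin{proof}
(a) Expanding both sides gives $K+H=\frac12(u,v)^{(1)}$. So, in terms of the
coefficients of $u$ and $v$,
\[
N=(u_0v_1-u_1v_0)x^2+2(u_0v_2-u_2v_0)xy+(u_1v_2-u_2v_1)y^2,
\]
which gives $\theta$ and $H_7$. The effect of a translation is Taylor's formula.

(b) The values of $u,v,C_1$ at $(0,1)$ are the coefficients of $xy$, $y^2$, $y$ in
$p$, multiplied by $1,2,1$.

(c) The first claim follows from (a) and (b). If $N\ne0$, then $u,v$ are
independent. Then $H_7=0$ puts $C_1$ in their span, and $\theta=0$ gives a common
zero.
\end{proof}

\begin{lemma}\label{B}
Let $C_2\ne0$.

{\rm(a)} $B_3=0$ if and only if $D\in\R\,C_2$.

{\rm(b)} If $C_2=x\phi$ and $D=x\psi$, then $B_2=-648\Res(\phi,\psi)\,x^4$.

{\rm(c)} If $\eta\ne0$ and $B_2=0$, then $D$ vanishes at two or more roots of $C_2$.

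{\rm(d)} $H_9=-576\disc D$. If $D=-c^2C_2$, then $H_1=576c^2\eta$.
\end{lemma}
\begin{proof}
(a) Forms of equal degree have zero Jacobian exactly when they are proportional.

(b) Let $J=(\phi,\psi)^{(1)}$ and let $j$ be its coefficient of $y^2$. Then
$B_3=\frac32x^2J$ and $(C_2,D)^{(3)}=-6j$. Moreover
$(x^2J,x^2J)^{(2)}=-18x^4\disc J-24jx^2J$ and $\disc J=16\Res(\phi,\psi)$.

(c) $B_2$ is quadratic in $D$ and depends only on $D$ modulo $C_2$, that is, on
the values $t_1,t_2,t_3$ of $D$ at the roots of $C_2=\ell_1\ell_2\ell_3$. Part (b)
gives its restriction to each plane $t_i=0$. Hence
$B_2=c_1t_2t_3\ell_1^4+c_2t_1t_3\ell_2^4+c_3t_1t_2\ell_3^4$ with all $c_i\ne0$, and
the $\ell_i^4$ are independent.

(d) $(T(U),U)^{(3)}$ is an invariant of degree four of the cubic $U$, hence a
multiple of $\disc U$. The cubic $x^3+y^3$ shows that the factor is $576$.
\end{proof}

\begin{lemma}\label{up}
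Let $S\in\QS$ be a non-Riccati system with $C_2\ne0$, and let $G=\gcd(C_2,D)$. Its
affine invariant lines are those $\Lambda_\omega$ with $G(\omega)=0$ which differ
from $Z=0$. Moreover
\[
\mult\ell\le\sum_{\Lambda_\omega=\ell}\ord_\omega G,
\]
with $1$ added on the right when $\ell$ is the line at infinity. In particular
$\MIL\le4$, and equality requires $B_3=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{polar}(b), $\Lambda_\omega$ never vanishes. If $\Phi_\omega=\ell\ell'$
and $\ell$ has direction $\omega$, then $G(\omega)=0$ and
$\Lambda_\omega=\ell'(x,y,0)\,\ell$. Conversely, if $G(\omega)=0$, then $[x:y:0]$
is a smooth point of a reducible conic, so its tangent $\Lambda_\omega$ is a
component.

All systems near $(S)$ are non-Riccati. Their affine invariant lines therefore
have distinct directions, which are common roots of $C_2$ and $D$. Suppose that
$n$ such lines tend to $\ell$. Along a subsequence the directions converge, and
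each limit $\omega$ satisfies $\Lambda_\omega=\ell$. The product of the $n$
corresponding linear forms divides $C_2$ and $D$ in the limit.
\end{proof}

If the form $\xi$ of a Riccati system is real, a linear change gives
\begin{equation}\label{R}
\dot x=f=gx^2+cx+k,\qquad \dot y=hy^2+Ay+B,\qquad
A=ax+e,\quad B=b_2x^2+b_1x+b_0 .
\end{equation}

\begin{notation}
For systems \eqref{R} put $\gamma=g-a$, $\Delta=c^2-4gk$ and
\[
\rho=a^2k-aec+e^2g,\qquad \tau=a^2b_0-aeb_1+e^2b_2,\qquad \sigma=\rho-\gamma\Delta .
\]
These three are the resultants of $(f,A)$, $(B,A)$ and $(f,f'-A)$, taken with
formal degrees $2$ and $1$. Thus, for $a\ne0$, we have $\sigma=0$ if and only if
$f$ and $f'-A$ have a common root.
\end{notation}

\begin{lemma}\label{val}
For systems \eqref{R}, $x$ divides $D$, and
\[
C_2=x(\gamma xy-b_2x^2-hy^2),\quad K=2gx(ax+2hy),\quad \mu=16g^2h^2,\quad
N=[a(2g-a)+4hb_2]x^2 .
\]
{\rm(a)} If $h=1$ and $B=0$, then $\eta=\gamma^2$, $B_2=0$, $B_3=-3\sigma x^2y^2$ and
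\[
H_4=48a\sigma,\qquad H_8=432a\sigma\Delta,\qquad H_9=-576\rho^2\Delta^2,\qquad
H_{10}=8a(2g-a)\Delta .
\]
{\rm(b)} If $h=0$, then $\eta=\mu=0$, $M=-8\gamma^2x^2$ and
\[
B_3=3(b_2\rho-\gamma\tau)x^4,\qquad H_6=128a^4\gamma\sigma x^6,\qquad
H_{11}=48a^4\Delta x^4 .
\]
{\rm(c)} If $h=a=0$, then $D=-e^2C_2$ and
\[
N_1=8g[gb_1-(c-e)b_2]x^4,\qquad N_2=4g(e^2-\Delta)x,\qquad N_5=16g^2\Delta x^2 .
\]
If also $g=0$, then $N_3D_1=3b_2(e^2-c^2)x^3$ and $N_6=8b_2c(e-c)x^3$.

\noindent{\rm(d)} If $h=0$, $a=g\ne0$ and $f=(x-r)A$, then
$N_6=8g[gB(r)-A(r)B'(r)]x^3$.

The values in {\rm(b)--(d)} are not changed by translations.
\end{lemma}
\begin{proof}
Here $(\alpha_1,\dots,\alpha_6)=(gy-b_2x,\,-ax,\,-hx,\,cy-b_1x,\,-ex,\,ky-b_0x)$.
Also $C_1=(c-e)xy-b_1x^2$, $D_1=c+e$ and $D_2=sx+2hy$, where $s=2g+a$. This gives
the first formulas.

(a) Formula \eqref{D} gives $D=xy(\Delta y-\rho x)=-\Delta C_2-\sigma x^2y$. Then
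\begin{align*}
(C_2,D)^{(2)}&=8\gamma\rho x^2-4(\gamma\Delta+\rho)xy+8\Delta y^2,&
(C_2,D)^{(3)}&=12\sigma,\\
(C_2,D_2)^{(1)}&=-s\gamma x^2+(4\gamma+2s)xy-2y^2,&
(N,D)^{(2)}&=4a(2g-a)\Delta x,\\
(D,D_2)^{(1)}&=s\rho x^2-(4\rho+2s\Delta)xy+2\Delta y^2 .
\end{align*}
Now use Lemma \ref{B}, the relation $s-2\gamma=3a$, and the formula
$(U,V)^{(2)}=4U_0V_2-2U_1V_1+4U_2V_0$ for quadratic forms.

(b) Here $D=x^2(\tau x-\rho y)$, $H=-a^2x^2$, $H_2=4a(ac-2ge)x^2$,
$(C_2,D)^{(2)}=8\gamma\rho x^2$ and $(D,D_2)^{(1)}=s\rho x^2$. Substitute these, using
$(ac-2ge)^2=a^2\Delta+4g\rho$.

(c), (d) For $h=0$ we have
\begin{gather*}
(C_1,C_2)^{(2)}=-4\gamma(c-e)x,\qquad (C_1,C_1)^{(2)}=-2(c-e)^2,\qquad
(M,C_0)^{(1)}=-16\gamma^2kx,\\
(C_0,D_2)^{(1)}=-sk,\qquad (D_2,C_1)^{(1)}=s(c-e)x .
\end{gather*}
These give $N_1,N_2,N_5$. For $\gamma=\rho=0$ we get $N_3=3b_2(e-c)x^3$ and
$N_6=8[\tau-b_2(c^2-ce+e^2-3gk)]x^3$. In case (d) the inner bracket equals $A(r)^2$.

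Finally, when $h=0$, a translation shifts the argument of $f,A,B$ and adds a
multiple of $A$ to $B$. None of the listed values is affected.
\end{proof}

\section{The Main Theorem}

\begin{theorem}\label{main}
{\rm(i)} $\QSL$ is the disjoint union of $46$ subclasses. All systems in the
$i$-th subclass have Configuration $4.i$ of Table 2, and these $46$ configurations
are distinct.

{\rm(ii)} The $i$-th subclass is the union of the orbits of the systems $(IV.i)$
of Table 1. A system in $\QS$ with $C_2\ne0$ belongs to it if and only if it
satisfies the conditions of row $i$, including those heading its block. These
conditions are invariant under affine transformations and time rescalings.

{\rm(iii)} Each system in $\QSL$ is a limit of real quadratic systems with four
distinct invariant lines, of which $\mult\ell$ tend to $\ell$ for every invariant
line $\ell$.
\end{theorem}

In Table 1 the parameters $l,b$ are real, $w=-x^2+lxy+by^2$, and we abbreviate
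\begin{align*}
(*)&:\ bl(b+l-1)(b-1)(l-1)(b+l)\ne0, & (**)&:\ b(b+1)[l^2+(b-1)^2]\ne0,\\
(+)&:\ H_{10}N>0,\ \text{or } N=0,\ H_8>0, & (-)&:\ H_{10}N<0,\ \text{or } N=0,\ H_8<0,\\
(0)&:\ N\ne0,\ H_{10}=0,\ \text{or } N=H_8=0 .
\end{align*}

{\footnotesize\setlength{\tabcolsep}{3pt}
\begin{longtable}{|r|>{$}l<{$}|>{$}l<{$}|>{$}l<{$}|>{$}l<{$}|}
\multicolumn{5}{r}{\bf Table 1}\\ \hline
$i$&\dot x&\dot y&\text{Parameters}&\text{Conditions}\\
\block{A}{\theta\ne0,\ B_3=0}
1&lx+lx^2+(b-1)xy&-by+(l-1)xy+by^2&(*)&\eta>0,\ H_7\ne0\\
3&x+lx^2+(b-1)xy&y+(l-1)xy+by^2&(*)&\eta>0,\ H_7=0,\ H_1\mu\ne0\\
4&x+lx^2-xy&y+(l-1)xy&l\ne0,1&\eta>0,\ H_7=\mu=0,\ H_1\ne0\\
5&lx^2+(b-1)xy&(l-1)xy+by^2&(*)&\eta>0,\ H_7=H_1=0\\
2&lx^2+(b+1)xy&w+b[l^2+(b+1)^2]&(**)&\eta<0,\ H_7\ne0\\
 &&\quad+(l^2+1-b^2)x+2lby&&\\
6&lx^2+(b+1)xy&w-1+lx+(b-1)y&(**)&\eta<0,\ H_7=0,\ \mu H_9\ne0\\
7&lx^2+xy&-1+lx-y-x^2+lxy&&\eta<0,\ H_7=\mu=0\\
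8&lx^2+(b+1)xy&w&(**)&\eta<0,\ H_7=H_9=0,\ \mu\ne0\\
25&lx^2+xy&y+(l-1)xy+y^2&l\ne0,1&\eta=0,\ MH_7\ne0\\
21&lx^2+xy&(y+1)(lx-x+y)&l\ne0,1&\eta=H_7=0,\ MD\mu\ne0\\
26&xy&(y+1)(y-x)&&\eta=H_7=\mu=0,\ MD\ne0\\
20&lx^2+xy&(l-1)xy+y^2&l\ne0,1&\eta=H_7=D=0,\ M\ne0\\
45&lxy&x-x^2+ly^2&l=\pm1&\eta=M=0,\ H_7\ne0\\
41&lxy&y-x^2+ly^2&l=\pm1&\eta=M=H_7=0,\ D\ne0\\
42&lxy&-x^2+ly^2&l=\pm1&\eta=M=H_7=D=0\\
\block{B}{\theta=B_3=0,\ H_7\ne0}
18&l(l+1)+lx+y&y(y-x)&l\ne0,-1&\eta>0,\ \mu=0\\
27&2lx+2y&l^2+1-x^2-y^2&&\eta<0,\ N\ne0\\
35&l+y&-xy&l\ne0&\eta=\mu=0,\ MN\ne0\\
\block{C}{\theta=B_2=H_7=0,\ B_3\ne0}
9&l(x^2-1)&(y+b)[y+(l-1)x-b]&l\ne0,1,\ 4b^2\ne(l\pm1)^2&\eta>0,\ \mu H_4H_9\ne0,\ (+)\\
10&(2l+1)(x^2-1)&(y+l)(y+2lx-l)&l(2l+1)\ne0&\eta>0,\ \mu H_4\ne0,\ H_9=0,\ (+)\\
13&l(x^2+1)&(y+b)[y+(l-1)x-b]&l\ne0,1,\ (l,b)\ne(-1,0)&\eta>0,\ \mu H_4\ne0,\ (-)\\
22&lx^2&(y+1)[y+(l-1)x-1]&l\ne0,1&\eta>0,\ \mu H_4\ne0,\ (0)\\
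11&x^2+xy&(y+l)^2-1&l\ne\pm1&\eta=0,\ M\mu\ne0,\ H_{10}>0\\
14&x^2+xy&(y+l)^2+1&&\eta=0,\ M\mu\ne0,\ H_{10}<0\\
23&x^2+xy&(y+1)^2&&\eta=0,\ M\mu\ne0,\ H_{10}=0\\
16&l+x&y(y-x)&l\ne0,1&\eta>0,\ \mu=0,\ H_9\ne0\\
17&x&y(y-x)&&\eta>0,\ \mu=H_9=0,\ H_{10}\ne0\\
34&l&y(y-x)&l=\pm1&\eta>0,\ \mu=H_9=H_{10}=0\\
\block{D}{\eta=\theta=\mu=H_7=B_3=0,\ MH_6\ne0}
12&l[(x+b)^2-1]&(l-1)xy&l\ne0,1,\ b\ne\pm1,&K\ne0,\ H_{11}>0\\
 &&&(l-1)^2b^2\ne(l+1)^2&\\
15&l[(x+b)^2+1]&(l-1)xy&l\ne0,1,\ (l,b)\ne(-1,0)&K\ne0,\ H_{11}<0\\
24&l(x+1)^2&(l-1)xy&l\ne0,1&K\ne0,\ H_{11}=0\\
19&l+x&-xy&l\ne0,1&K=0,\ NH_{11}\ne0\\
36&l&-xy&l=\pm1&K=H_{11}=0,\ N\ne0\\
\block{E}{\eta=\theta=\mu=H_7=H_6=0,\ MNB_3\ne0}
30&(1+x)(1+lx)&1+(l-1)xy&l\ne0,\pm1&KH_{11}\ne0\\
43&lx^2&1+(l-1)xy&l\ne0,\pm1&K\ne0,\ H_{11}=0\\
40&1+x&1-xy&&K=0\\
\block{F}{\eta=M=\theta=B_3=0,\ NN_6\ne0}
31&x+x^2&l-x^2+xy&l\ne0,-1&H_{11}\ne0\\
44&x^2&l-x^2+xy&l=\pm1&H_{11}=0\\
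\block{G}{\eta=\theta=\mu=N=K=B_3=0,\ MN_1N_2\ne0}
28&x^2-1&x+ly&l\ne0,\pm2&N_5>0,\ D\ne0\\
29&x^2-1&l+x&l\ne\pm1&N_5>0,\ D=0\\
32&x^2+1&x+ly&l\ne0&N_5<0,\ D\ne0\\
33&x^2+1&l+x&&N_5<0,\ D=0\\
39&x^2&x+y&&N_5=0\\
\block{H}{\eta=M=\theta=B_3=N=0,\ N_3D_1\ne0}
37&l+x&by-x^2&l\in\{0,1\},\ b\ne0,\pm1&N_6D\ne0\\
38&l+x&b-x^2&l\in\{0,1\},\ b\ne l^2&N_6\ne0,\ D=0\\
46&1&y-x^2&&N_6=0\\ \hline
\end{longtable}}

Table 2 gives the divisor of invariant lines of $(IV.i)$ as a product, with $Z$ for
the line at infinity. It then gives the multiplicities of the real finite and
infinite singular points on these lines.

\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|r|>{$}l<{$}|l|l||r|>{$}l<{$}|l|l|}
\multicolumn{8}{r}{\bf Table 2}\\ \hline
$i$&\text{Lines}&Finite&Infinite&$i$&\text{Lines}&Finite&Infinite\\ \hline
1&xy(x-y+1)Z&1,1,1&(1)(1)(1)&24&(x+1)^2yZ&2&(2,2)(1)\\
2&x[(x-b-1)^2+(y+l)^2]Z&1&(1)&25&x^2yZ&1,2&(2)(1)\\
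3&xy(x-y)Z&1,1,1,1&(1)(1)(1)&26&x^2(y+1)Z&1,2&(2)(1,1)\\
4&xy(x-y)Z&1,1,1&(1)(1)(1,1)&27&[(x-1)^2+(y+l)^2]Z^2&1&(1)\\
5&xy(x-y)Z&4&(1)(1)(1)&28&(x^2-1)Z^2&1,1&(2,2)(1)\\
6&x[x^2+(y+1)^2]Z&1,1&(1)&29&(x^2-1)Z^2&--&(2,4)(1)\\
7&x[x^2+(y+1)^2]Z&1&(1,1)&30&(x+1)^2(lx+1)Z&1,1&(2,2)(1)\\
8&x(x^2+y^2)Z&4&(1)&31&x(x+1)^2Z&1&(3,3)\\
9&(x^2-1)(y+b)Z&1,1,1,1&(1)(1)(1)&32&(x^2+1)Z^2&--&(2,2)(1)\\
10&(x^2-1)(y+l)Z&1,1,2&(1)(1)(1)&33&(x^2+1)Z^2&--&(2,4)(1)\\
11&x[(y+l)^2-1]Z&1,1,1,1&(2)(1)&34&yZ^3&--&(1)(1,2)(1,2)\\
12&[(x+b)^2-1]yZ&1,1&(2,2)(1)&35&yZ^3&--&(2,1)(1,2)\\
13&(x^2+1)(y+b)Z&--&(1)(1)(1)&36&yZ^3&--&(2,2)(1,2)\\
14&x[(y+l)^2+1]Z&--&(2)(1)&37&(x+l)Z^3&1&(3,3)\\
15&[(x+b)^2+1]yZ&--&(2,2)(1)&38&(x+l)Z^3&--&(3,4)\\
16&(x+l)yZ^2&1,1&(1)(1,1)(1,1)&39&x^2Z^2&2&(2,2)(1)\\
17&xyZ^2&2&(1)(1,1)(1,1)&40&(x+1)^2Z^2&1&(2,2)(1,1)\\
18&y(y-x-l-1)Z^2&1&(1)(1,1)(1,1)&41&x^3Z&1,3&(3)\\
19&(x+l)yZ^2&1&(2,2)(1,1)&42&x^3Z&4&(3)\\
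20&x^2yZ&4&(2)(1)&43&x^3Z&--&(2,4)(1)\\
21&x^2(y+1)Z&1,1,2&(2)(1)&44&x^3Z&--&(3,4)\\
22&x^2(y+1)Z&2,2&(1)(1)(1)&45&x^3Z&3&(3)\\
23&x(y+1)^2Z&2,2&(2)(1)&46&Z^4&--&(3,4)\\ \hline
\end{tabular}
\end{center}

\begin{remark}
This is Theorem 4.1 of the arXiv version of \cite{SV4}. Part (iii), with the
perturbations built below, replaces the table of perturbed systems given there. As
in \cite{SV4}, different parameters in one row may give the same orbit. We have
made the following corrections.

(1) The sign of $D$, the first index $2$ in $H_4$ and the inner factor $8$ in
$H_{11}$ are those required by the values computed in \cite{SV4}. The definitions
printed there differ.

(2) In row 2 a stray $h$ is replaced by $b$. In rows 41, 42, 45 the term $lxy$ of
$\dot y$ is replaced by $ly^2$.

(3) The last restriction on the parameters in rows 12, 13, 15 is added. When it
fails, $\MIL\ge5$.

(4) The equality $H_7=0$ is added in Block E. In \cite{SV4}, part (ii) is stated for
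systems already known to lie in $\QSL$. For these $B_3\neq0$ implies $H_7=0$, so
that statement follows from ours.
\end{remark}

\noindent\emph{Proof of the Main Theorem.} Let $S\in\QS$ and $C_2\neq0$. The
conditions of different rows are incompatible, as Table 1 shows (note that $N=0$
implies $H_7=0$). In each case below we prove that $\MIL=4$ exactly when some row
holds. We also reduce the system to the normal form of that row and find the
admissible parameters. Conditions may be evaluated after these reductions, by
Remark \ref{cov} and Lemmas \ref{polar}(a) and \ref{val}.

\subsection{Systems which are not of Riccati type}

By Lemma \ref{up}, $\MIL=4$ requires $B_3=0$. We show that $B_3=0$ implies
$S\in\V_4$, hence $\MIL=4$, and that it leads to Block A or B.

\subsubsection{The case $\theta\ne0$, $B_3=0$}

Choose linear coordinates with $C_2(0,1)\ne0$, put $\omega=(1,m)$, and work in the
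three-dimensional algebra $\R[m]/(C_2)$. There $u=-mv$, and $v$ is a unit because
$u,v$ are coprime. With $W=Y-mX$ we can write
\[
\Phi_\omega=C_2X^2+(vW+C_1Z)X+\Psi(W,Z),\qquad\text{so that}\qquad
D\equiv-\Psi(C_1,-v)\pmod{C_2}.
\]
The fields with given $\F_2$ and $C_1$ differ by terms $c\,\E+(\alpha,\beta)$. Such a
term adds $-cWZ+(m\alpha-\beta)Z^2$ to $\Psi$. Hence it adds to $D$ the element
\begin{equation}\label{key}
v\,(\alpha u+\beta v-cC_1)\pmod{C_2}.
\end{equation}

\textbf{Subcase $H_7\ne0$.} Now $u,v,C_1$ form a basis of the algebra. By
\eqref{key}, exactly one field with given $\F_2$ and $C_1$ has $B_3=0$, and it
depends continuously on these data. Translations and homotheties act transitively
on the forms $C_1$ outside the span of $u,v$. So, up to these transformations,
\emph{there is exactly one such system for each $\F_2$.}

\textbf{Subcase $H_7=0$.} A translation gives $C_1=0$. The field $\F_2$ has $D=0$,
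so by \eqref{key} the condition $B_3=0$ means $\F=\F_2+c\,\E$. Then $D=-c^2C_2$. A
homothety gives $c=1$ to any such field with $c\neq0$.

In both subcases we can perturb $\F_2$ so that $\eta\ne0$, keeping $B_3=0$. The
three lines $\Lambda_\omega$ are then affine and distinct. Thus $S\in\V_4$.

It remains to list the quadratic parts. Bring $C_2$ to one of the four real normal
forms of a cubic. It determines $\F_2$ up to adding $\E$ times a linear form. By
Lemma \ref{polar}(b), $\theta=0$ means that $\F_2(\xi)\in\C\xi^2$ for some factor
$\xi$ of $C_2$. Also, $\mu=0$ means that $\F_2$ vanishes at a root of $C_2$. After
rescaling in the third case, and a shear and rescaling in the fourth, we obtain:
\[
\begin{array}{l|l|l|l}
C_2&\F_2&\theta\ne0&\text{then }\mu=0\text{ iff}\\ \hline
xy(x-y)&(lx^2+(b-1)xy,\ (l-1)xy+by^2)&(b-1)(l-1)(b+l)\ne0&bl(b+l-1)=0\\
x(x^2+y^2)&(lx^2+(b+1)xy,\ -x^2+lxy+by^2)&(b+1)[l^2+(b-1)^2]\ne0&b=0\\
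x^2y&(lx^2+xy,\ (l-1)xy+y^2)&l\ne1&l=0\\
x^3&(lxy,\ -x^2+ly^2),\quad l=\pm1&\text{always}&\text{never}
\end{array}
\]
In the first line, permuting the roots of $C_2$ reduces $\mu=0$ to $b=0$.

By uniqueness, for $H_7\ne0$ it suffices to exhibit one system with $B_3=0$ for
each $\F_2$. Systems $(IV.1)$ and $(IV.2)$ have the three invariant lines shown in
Table 2, so $B_3=0$. These lines are not concurrent, so $H_7\ne0$. For $(IV.25)$ we
find $D=-lC_2$ and $H_7=4(l-1)$. For $(IV.45)$ we find $D=lC_2$ and $H_7=-4$. When
$\mu=0$, the components of these systems have an evident common factor.

The field $\F_2+\E$ is never degenerate: its zeros lie on the lines $C_2=0$, and it
vanishes identically on none of them. Up to translation and homothety it gives rows
3, 6, 21, 41 if $\mu\ne0$, and rows 4, 7, 26 if $\mu=0$. The field $\F_2$ is
non-degenerate if and only if $\mu\ne0$, and it gives rows 5, 8, 20, 42. Finally,
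each of $D$ and, when $\eta\ne0$, $H_1$ and $H_9$ vanishes exactly when $c=0$, by
Lemma \ref{B}(d). This is Block A.

\subsubsection{The case $\theta=B_3=0$}\label{secB}

Move a common zero of $u,v$ to $(0,1)$, over $\C$ at first. Then
$p=gx^2+cx+dy+k$, and $d\ne0$ because $(S)$ is not Riccati. By \eqref{D},
\begin{equation}\label{gd}
D(0,1)=-gd^2 .
\end{equation}
As $C_2(0,1)=0$ and $B_3=0$, we get $p_2=0$. The same argument applies to any common
zero of $u,v$. Since $\F_2\ne0$, this zero is unique, and therefore real.

Now $u=-x\,\partial_xq_2$ and $v=-x\,\partial_yq_2$. Suppose that $\delta=\disc q_2$
is zero. Uniqueness gives $q_2=\lambda x^2$. Then $D=\lambda x(dy-ex)^2$, where $e$
is the coefficient of $y$ in $q$, and this is not a multiple of $C_2=-\lambda x^3$.
Hence $\delta\ne0$. It follows that $N=-\delta x^2\ne0$, $\mu=0$, and $H_7\ne0$ by
Lemma \ref{polar}(c).

Keeping $p_2=0$, bring $q_2$ to $y^2-xy$, $-x^2-y^2$ or $-xy$, according as $\eta$
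is positive, negative or zero. Remove $q_1$ by a translation, and make $d=1,2,1$
respectively by a homothety. Then
\[
C_2=-xq_2,\qquad D=x\big[\delta q_0x^2-\delta kxy+q_2(d,-c)\,y^2\big].
\]
These cubics are proportional precisely for the non-degenerate systems $(IV.18)$,
$(IV.27)$, $(IV.35)$, and for the degenerate ones at the excluded values of $l$.
This is Block B.

If $\eta\ne0$, put the origin at the intersection of the two affine lines
$\Lambda_\omega$. The field $\F+\eps p\,\E$ keeps these lines and gains the line
$1+\eps x=0$. So $S\in\V_4$. System $(IV.35)$ is the limit, as $c\to0$, of
\[
\dot x=l+cx+y,\qquad \dot y=\eps y^2-xy,\qquad \eps=c/(l-c^2).
\]
These systems have $B_3=0$ and $\eta>0$, so $(IV.35)$ lies in $\V_4$ too.

\subsubsection{The conditions of Blocks C--H}

A non-Riccati system satisfies none of these. Blocks D, F, G, H require
$\theta=B_3=0$, which would put it in Block B. Lemma \ref{polar}(c) excludes Block E,
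and also Block C when $N\ne0$.

In Block C we have $\eta\ne0$ or $\mu\ne0$. Suppose that $N=0$, so that $u,v$ are
multiples of one quadratic form. If this form were a square, say $x^2$, then
$p_2=gx^2$ and $x\mid q_2$, which gives $\eta=\mu=0$. So it has two distinct zeros,
and in suitable complex coordinates $\F_2=(gx^2,hy^2)$. Then $gh\ne0$ and
$\eta\ne0$. By \eqref{gd}, $D$ is non-zero at both $(0,1)$ and $(1,0)$. Hence
$B_2\ne0$ by Lemma \ref{B}(c).

\subsection{Systems of Riccati type}

Here $\theta=H_7=0$, so Blocks A and B are excluded. Suppose that $\xi$ is not
proportional to a real form. Then $\eta<0$, and no row holds. Perturbing $f$ so that
it has two distinct roots $r$ gives four lines $\xi=r$, $\bar\xi=\bar r$, so
$\MIL\ge5$.

We may therefore assume the real form \eqref{R}. Call the lines $x=\mathrm{const}$
\emph{vertical}. A \emph{star point} is a real singular point at which the Jacobian
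matrix is scalar, possibly zero.

\begin{lemma}\label{pert}
For a system \eqref{R} in $\QS$, the vertical lines and the line at infinity have
total multiplicity at least three. A system \eqref{R} lies in $\V_4$ if

{\rm(1)} it has a real non-vertical affine invariant line; or

{\rm(2)} $h=0$, and $f$ and $f'-A$ have a common real root; or

{\rm(3)} $h=a=0$.

\noindent It lies in $\V_5$ if

{\rm(4)} $q$ does not depend on $x$; or

{\rm(5)} it has a star point; or

{\rm(6)} $A=f'$ and $B$ is constant; or

{\rm(7)} $h=a=0$ and $e^2=\Delta$.
\end{lemma}
\begin{proof}
For the first claim, perturb $f$ to a quadratic with distinct roots. Do the same
for (1), after moving the line to $y=0$. For (4), perturb both $f$ and $q$.

(2) Move the root to $0$, so that $f=x(gx+e)$. The system $\dot x=f+\eps B$,
$\dot y=q+\eps\gamma y^2$ satisfies
$\dot x-\eps\dot y=(x-\eps y)(gx+e+\eps\gamma y)$. Apply (1).

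(3) As $\V_4$ is closed, we may assume $g\ne0$. A shear $y\mapsto y+mx$ gives
$\deg q\le1$. Multiply $q$ by $1+\eps y$ and apply (1).

(5) After a translation, $\F=\F_2+c\,\E$ with $p=x(gx+c)$. Perturb so that
$gc\eta\ne0$. The invariant lines $C_2=0$, $gx+c=0$ and $Z=0$ are five in number.

(6) We may assume $h\ne0$. Then $z=gx+hy$ satisfies $\dot z=z^2+cz+gk+hB$. Apply (4).

(7) Write $f=(\alpha x+\beta)(\alpha'x+\beta')$ over $\R$, with
$e=\alpha\beta'-\alpha'\beta$. Perturbing the factors, we may assume $ge\ne0$. Then
$f'=-e$ at one root of $f$. Translations and a shear give $f=x(gx-e)$ and
$q=ey+b_1x$. Multiplying $q$ by $1+\eps y$ creates the star point $(0,-1/\eps)$.
\end{proof}

For the upper bounds we use Lemma \ref{ext} and the factorization
\begin{equation}\label{fR}
\mathcal E=fR,\qquad R=fq_x+q\,(q_y-f').
\end{equation}
The vertical invariant lines are given by the roots of $f$. If $\deg R=3$ and $R$
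vanishes identically on none of them, then these lines and the line at infinity
contribute exactly three to $\MIL$.

\subsubsection{The case $h\ne0$}

Scale $y$ so that $h=1$. We first dispose of Blocks D--H. Since $x$ is a simple
factor of $C_2$, we have $M\ne0$, so these blocks require $\eta=\mu=0$. Then $g=0$,
a shear gives $q_2=y^2$, and $K=N=0$. Only Block G remains possible. Here
$C_2=-xy^2$ and $D=x(cy-b_1x)^2$, so $B_3=0$ gives $b_1=0$. Exchanging $x$ and $y$
then leads to the case $h=0$, treated below. It remains to show that $\MIL=4$ is
equivalent to Block C.

As $R$ contains $2y^3$, the vertical lines and infinity contribute exactly three. So
$\MIL=4$ requires a non-vertical affine invariant line. The condition $B_2=0$
requires one as well. Indeed, by Lemma \ref{B}(b) it gives a non-vertical common
root $\omega$ of $C_2$ and $D$. The conic $\Phi_\omega$ is then reducible, passes
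through the point at infinity $\omega$, and is not divisible by $Z$.

Move this line to $y=0$, over $\C$ if necessary, so that $B=0$. We claim that
\[
\MIL=4\iff a\sigma\ne0 .
\]
Let $a\sigma\ne0$. Another invariant line $y=z(x)=mx+n$ would satisfy $z(z+A)=mf$.
For $m=0$ this gives $a=0$. For $m\ne0$ it gives $f=f'-A=0$ at the root of $z$, so
$\sigma=0$. Hence $y=0$ is the only non-vertical line, and it is real. It is simple,
because
\[
(R/y)\big|_{y=0}=af+A(A-f')=(\rho-\gamma A^2)/a
\]
vanishes identically only if $\rho=\gamma=0$, which would give $\sigma=0$. So
$\MIL=4$, and $S\in\V_4$ by Lemma \ref{pert}(1).

Let $a\sigma=0$. If the line is not real, its conjugate gives $\MIL\ge5$. Suppose
that it is real. If $a=0$, apply Lemma \ref{pert}(4). Otherwise $f$ and $f'-A$ have
a common root $r$. If $r$ is real, then $(r,0)$ is a star point. If not, then
$A=f'$. So $\MIL\ge5$ by Lemma \ref{pert}(5), (6), and the claim is proved.

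By Lemma \ref{val}(a), $B_3\ne0$ means $\sigma\ne0$. When $\eta\mu\ne0$, Block C
requires $H_4\ne0$, that is, $a\sigma\ne0$. When exactly one of $\eta,\mu$ vanishes,
$a=g-\gamma\ne0$ automatically. When both vanish, $a=0$ and Block C fails. So Block C
requires $a\sigma\ne0$. Conversely, let $a\sigma\ne0$.

\textbf{1)} $g\gamma\ne0$, that is, $\eta>0$ and $\mu\ne0$. The conditions $(+)$,
$(-)$, $(0)$ give the sign of $\Delta$. This is clear if $N\ne0$. If $N=0$, then
$a=2g$ and $a\sigma=2g^2(c-e)^2>0$, so $H_8$ has the sign of $\Delta$. Normalize
$\gamma=1$, $c=0$ and $k=\kappa g$ with $\kappa\in\{-1,1,0\}$. Put $g=l$ and $e=-2b$.
Then
\[
\rho=l\,[4b^2+\kappa(l-1)^2],\qquad \sigma=l\,[4b^2+\kappa(l+1)^2].
\]
After replacing $y$ by $y+b$, the case $\kappa=-1$ gives row 9 if $\rho\ne0$. If
$\rho=0$, a homothety with $s=\pm1$ gives $l=2b+1$, which is row 10 with $b$ renamed
$l$. The case $\kappa=1$ is row 13. For $\kappa=0$ we scale $b$ to $1$ and get row 22.

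\textbf{2)} $\gamma=0$. Normalize $a=g=1$, $e=0$. Then $\sigma=k$ and
$H_{10}=8\Delta$. A homothety and the exchange of $x,y$ give rows 11, 14, 23.

\textbf{3)} $g=0$. Normalize $a=-1$, $e=0$. Then $\sigma=k-c^2$, $H_9=-576k^2c^4$ and
$H_{10}=-8c^2$. A homothety gives rows 16, 17, 34.

\subsubsection{The case $h=0$}

Block C is excluded because $\eta=\mu=0$. By Lemma \ref{val}, Blocks D, E, F require
$a\ne0$, and Blocks G, H require $a=0$. The cubic part of $R$ is $-aC_2$. At a root
$r$ of $f$,
\begin{equation}\label{Rr}
R(r,y)=q(r,y)\,\big(A(r)-f'(r)\big),
\end{equation}
and $q(r,y)\not\equiv0$ since $(S)$ is non-degenerate.

\textbf{Subcase $a\ne0$.} If $\gamma\ne0$, that is $M\neq0$, a shear and a scaling
give $b_2=0$, $\gamma=1$. If $\gamma=0$, scalings give $a=g=1$, $b_2=-1$.
Translations give $e=b_1=0$. Substituting $y=mx+n$ shows that a non-vertical affine
invariant line exists only if $B=0$. By \eqref{Rr}, if $B\ne0$, then $\MIL=4$
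requires $\sigma=0$.

\textbf{1)} $\gamma=1$, $b_0=0$; equivalently $M\ne0$, $B_3=0$. Here $k\ne0$ by
non-degeneracy, and $R=ay(k-x^2)$. If $\sigma\ne0$, then $\MIL=4$ by \eqref{Rr} and
Lemma \ref{pert}(1). If $\sigma=0$, then $\MIL\ge5$ by Lemma \ref{pert}(5), (6), as
before. So the criterion is $H_6\ne0$. Put $g=l$. Then $\sigma=(l-1)^2k-\Delta$, the
form $K$ vanishes exactly when $l=0$, and $H_{11}$ has the sign of $\Delta$. A
homothety gives Block D.

\textbf{2)} $\gamma=1$, $b_0\ne0$; equivalently $MB_3\ne0$. We need $\sigma=0$, that
is, $H_6=0$. If $N=0$, this means $A=f'$, and $\MIL\ge5$ by Lemma \ref{pert}(6). If
$N\ne0$, then $a\ne2g$ and the common root $r$ of $f$ and $f'-A$ is real. We get
\[
f=(x-r)(gx-r),\qquad R=(x-r)\big[(a-2g)b_0-a(x+r)y\big].
\]
The bracket is irreducible, so $\MIL=4$ by Lemma \ref{pert}(2). Scale so that
$r\in\{-1,0\}$ and $b_0=1$, and put $g=l$. As $\Delta=a^2r^2$ and $f\neq0$, this is
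Block E.

\textbf{3)} $\gamma=0$. Here $\sigma=k$ and $B_3=-3kx^4$, so we need $B_3=0$. Then
$b_0\ne0$ by non-degeneracy, and
\[
f=x(x-r),\qquad R=-(x-r)(x^2+b_0),\qquad N_6=8(b_0+r^2)x^3 .
\]
If $N_6=0$, then $(r,2r)$ is a star point, and $\MIL\ge5$. Otherwise $x^2+b_0$ is
prime to $f$, and $\MIL=4$ by Lemma \ref{pert}(2). Scaling to $r=-1$, or to $r=0$
and $b_0=\pm1$, gives Block F.

\textbf{Subcase $a=0$.} Here $K=N=B_3=0$, and $S\in\V_4$ by Lemma \ref{pert}(3).

\textbf{1)} $g\ne0$, that is, $M\ne0$. Normalize $g=1$, $c=b_2=0$. If $N_1N_2=0$,
then $b_1=0$ or $e^2=\Delta$, and $\MIL\ge5$ by Lemma \ref{pert}(4), (7). Otherwise
$R=(e-2x)q+b_1f$ has degree two.

\textbf{2)} $g=0$, that is, $M=0$. Normalize $b_2=-1$, $b_1=0$. If $N_3D_1=0$, then
$e^2=c^2=\Delta$, and $\MIL\ge5$ by Lemma \ref{pert}(7). Otherwise $R=(e-c)q-2xf$
has degree two.

In both remaining situations, substituting $y=mx+n$ shows that there is no
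non-vertical affine invariant line. At a root $r$ of $f$ we have
$f'(r)^2=\Delta\ne e^2$, so \eqref{Rr} is not zero. Hence
$\MIL\le\deg f+(4-\deg f)=4$, and equality holds.

If $D\ne0$, that is $e\ne0$, a translation removes $b_0$. In 1), scale to $b_1=1$ and
$k\in\{-1,1,0\}$, with $e=1$ if $k=0$. As $N_5=-64kx^2$, this is Block G. In 2), the
condition $N_6\ne0$ means $c\ne0$. Scale to $c=1$, $k\in\{0,1\}$ in that case, and to
$e=k=1$ otherwise. This is Block H. The restrictions in rows 29 and 38 express
non-degeneracy.

\subsection{The configurations and the invariance of the conditions}

Whenever $\MIL=4$, we found that $S\in\V_4$ and that the upper bounds of Lemma
\ref{up} or Lemma \ref{ext} add up to four. So each bound is attained, also by the
sequence which places $(S)$ in $\V_4$. This proves (iii) and gives the lines in
Table 2.

The singular points are read from the normal forms as follows.
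\begin{itemize}
\item For $\F_2+\E$ the origin is simple. Each root of $C_2$ of order $j$ gives one
further intersection of $P$ and $Q$, of multiplicity $j$, on the corresponding
line. It lies at infinity exactly when $\F_2$ vanishes at that root. For $\F_2$ the
origin has multiplicity four.
\item In rows 1, 2, 25, 45, 18, 27, 35 exactly one singular point lies off the
lines. It is simple, and equals respectively $(-b,l)$, $(-b^2-b,lb)$, $(1,-l)$,
$(1,0)$, $(-l,-l)$, $(-1,l)$, $(0,-l)$. The others are found by restricting $\F$ to
the lines.
\item For systems \eqref{R}, a finite singular point $(r,y_0)$ has multiplicity
$\ord_rf\cdot\ord_{y_0}q(r,\cdot)$.
\item At infinity, $I_w(C,Z)$ is the order of $w$ as a root of $C_2$. The number
$I_w(P,Q)$ follows from B\'ezout's theorem when $p_2,q_2$ have one common root. When
they have two, $P=Z\cdot L$ with $L$ linear, and $I_w(P,Q)=I_w(Z,Q)+I_w(L,Q)$.
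\end{itemize}
The resulting data are constant in each row of Table 2 and differ between rows.

All conditions are preserved by linear changes and time rescalings (Remark
\ref{cov}). Those of Blocks A--C involve only polynomials which translations do not
change. A system satisfying a row of Blocks D--H was shown to be linearly equivalent
to a system \eqref{R} with $h=0$. For these, invariance under translations is the
last statement of Lemma \ref{val}. This completes the proof of Theorem
\ref{main}.\qed

\end{document}
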